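\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\parindent0cm

\title[Central Configurations on a Circle]{Finiteness of central configurations on a circle for all positive masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 70F10, 70F15; Secondary 32U05, 76B47}
\keywords{Central configurations, coorbital satellites, curved $n$-body problem.}

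\begin{abstract}
We answer the finiteness question of Wintner and Smale for two classes of central configurations whose bodies lie on a circle. The number of bodies and the positive masses are arbitrary. On a meridian of the sphere, the curved $n$-body problem has finitely many central configurations for each non-zero multiplier. It also has finitely many ordinary ones for each moment of inertia which is not a sum of masses, and this restriction is needed. The coorbital satellite problem of Maxwell and Hall has finitely many central configurations for every potential $r^{-\alpha}$ with real $\alpha>0$, and for the logarithmic potential. For the gravitational potentials we also obtain explicit bounds.
\end{abstract}

\maketitle

\section{Introduction}

Central configurations are the shapes of the rigid motions in the $n$-body problem. Smale's sixth problem \cite{Sma98}, which goes back to Chazy and Wintner, asks whether any $n$ positive masses have only finitely many of them in the plane. The answer is yes for four bodies \cite{HM06} and for five bodies with almost all masses \cite{AK12}. Recent preprints treat all positive masses for five bodies \cite{CT26}, \cite{LL26}, \cite{Tom26} and for six bodies \cite{Six26}, and generic masses for any number of bodies \cite{Gen26}. Results which hold for every $n$ \emph{and} all positive masses are rare. The classical one is Moulton's theorem \cite{Mou10}, by which there are exactly $n!/2$ collinear configurations. It rests on convexity.

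There are two well-studied problems in which the line is replaced by a circle, and in both of them convexity is lost.

The first is the analogue of Moulton's problem on the sphere. Diacu, Stoica and Zhu \cite{DSZ18} defined central configurations in spaces of constant curvature and raised the finiteness question for them. They extended Moulton's theorem to hyperbolic space, and they observed that it has no direct counterpart on the sphere, where the count is complicated already for two bodies.

The second is the coorbital problem, in which $n$ satellites of infinitesimal mass share a circular orbit around a large body. It originates in Maxwell's essay on the rings of Saturn \cite{Max59} and was formulated by Hall \cite{Hal88}; see \cite{Moe94} and \cite{RS04} for unequal masses. For equal masses there is only one solution when $n$ is very large \cite{Hal88}, \cite{CLN94}, and the case $n=4$ is settled in \cite{AF09}. Other results concern a small number of satellites: three with unequal masses \cite{CCL11}, convex configurations of four or five \cite{Xia26}, \cite{DX26}, and the symmetry of up to eight equal ones \cite{HM26}. With the logarithmic potential one obtains the problem of $n$ weak vortices around a strong one \cite{BHW12}, \cite{BH16}.

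We prove finiteness in both problems for every $n$ and all positive masses (see Theorems \ref{thm:sphere} and \ref{thm:coorbital}). We know of no published result of this generality for either of them. The planar results quoted above do not imply the coorbital one, since isolated solutions may have non-isolated limits. One case is settled only in part. On the sphere with multiplier zero, where the bodies are at rest, we prove finiteness for generic masses only (see Proposition \ref{prop:special}).

As in \cite{HM06} and \cite{AK12}, we continue a hypothetical family of solutions into the complex domain, where it has to degenerate. We do not try to exclude complex collisions. Instead we add up the equations over a cluster of bodies, a standard device which is used extensively in \cite{AK12}. On a circle this removes every unbounded force, and because the cluster has positive mass it bounds the positions, whatever happens inside the cluster. The maximum principle then leaves no room for a family.

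Section \ref{sec:notation} contains the definitions and the main theorems, and it brings the two problems into a common form. We prove the bound in Section \ref{sec:bound} and deduce in Section \ref{sec:isolated} that the complex solutions are isolated. Section \ref{sec:real} completes the proofs of the main theorems. The multiplier zero is treated in Section \ref{sec:special}, and the explicit estimates are derived in Section \ref{sec:counting}.

\section{Basic Notation and the Main Theorems}\label{sec:notation}

Throughout, $n\geq 2$ and the masses $m_1,\ldots,m_n$ are positive. For $S\subseteq\{1,\ldots,n\}$ we write $M_S=\sum_{j\in S}m_j$, and $M$ is the total mass. The letter $\ii$ denotes the imaginary unit.

\begin{definition}\label{def:sphere}
Place the bodies at the points $(\sin\theta_j,0,\cos\theta_j,0)$ of the unit sphere in $\R^4$, no two of them equal or antipodal, and let $d_{jk}\in(0,\pi)$ be their spherical distances. The force function and the moment of inertia of the curved problem are
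\[
U=\sum_{j<k}m_jm_k\cot d_{jk}\qquad\mbox{and}\qquad I=\sum_j m_j\sin^2\theta_j .
\]
We call $\theta\in(\R/2\pi\Z)^n$ a \emph{geodesic central configuration} with \emph{multiplier} $\lambda\in\R$ if $\nabla U=\lambda\nabla I$. With $\epsilon_{jk}=\sign\sin(\theta_j-\theta_k)$ we have $\cot d_{jk}=\epsilon_{jk}\cot(\theta_j-\theta_k)$, so that the condition reads
\begin{equation}\label{eq:sphere}
-\sum_{k\neq j}\frac{\epsilon_{jk}\,m_k}{\sin^2(\theta_j-\theta_k)}=\lambda\sin 2\theta_j,
\qquad j=1,\ldots,n.
\end{equation}
The configuration is \emph{special} if $\nabla U=0$, and \emph{ordinary} otherwise. An ordinary configuration has a unique multiplier, which is non-zero.
\end{definition}

\begin{example}[see \cite{DSZ18}]\label{ex:two}
Let $n=2$, $m_1=m_2=m$ and $\theta_2=\theta_1+\frac{\pi}{2}$ with $0<\theta_1<\frac{\pi}{2}$. Then \eqref{eq:sphere} holds with $\lambda=m/\sin 2\theta_1$, and $I=m$. Thus a level set of $I$ may contain a continuum of ordinary central configurations.
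\end{example}

Our first theorem says that this can only happen at the partial sums of the masses.

\begin{theorem}\label{thm:sphere}
Let $m_1,\ldots,m_n$ be any positive masses.
\begin{enumerate}
\item[(a)] For every $\lambda\neq0$ there are only finitely many geodesic central configurations with multiplier $\lambda$.
\item[(b)] If $c\neq M_S$ for all $S\subseteq\{1,\ldots,n\}$, then there are only finitely many ordinary geodesic central configurations with $I=c$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:coorbital}
Let $\alpha\geq0$ be real. We set $W(r)=r^{-\alpha}/\alpha$ if $\alpha>0$, and $W(r)=-\log r$ if $\alpha=0$. For distinct points $e^{\ii\theta_1},\ldots,e^{\ii\theta_n}$ with Euclidean distances $r_{jk}$, \emph{Hall's potential} is
\[
V=\sum_{j<k}m_jm_k\Big(W(r_{jk})+\tfrac12 r_{jk}^2\Big).
\]
A \emph{coorbital central configuration} is a critical point of $V$, that is, a solution of
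\begin{equation}\label{eq:coorbital}
\sum_{k\neq j}m_k\sin(\theta_j-\theta_k)\big(1-r_{jk}^{-\alpha-2}\big)=0,
\qquad j=1,\ldots,n.
\end{equation}
We call it \emph{centred} if $\sum_j m_je^{\ii\theta_j}=0$.
\end{definition}

The Newtonian case is $\alpha=1$. There \eqref{eq:coorbital} is satisfied by the collision-free limits, as $\varepsilon\to0$, of normalised planar central configurations of the masses $1,\varepsilon m_1,\ldots,\varepsilon m_n$ (see \cite{Hal88}, \cite{Moe94}). The case of vortices is $\alpha=0$.

\begin{theorem}\label{thm:coorbital}
For any positive masses $m_1,\ldots,m_n$ and any real $\alpha\geq 0$ there are only finitely many coorbital central configurations up to rotation.
\end{theorem}

We will prove all three statements at once, by means of the following complex system.

\begin{notation}\label{not:system}
For $\zeta\in(\C^*)^n$ we set
\[
q_{jk}=2-\frac{\zeta_j}{\zeta_k}-\frac{\zeta_k}{\zeta_j}=-\frac{(\zeta_j-\zeta_k)^2}{\zeta_j\zeta_k}.
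\]
We fix a Laurent polynomial $P$, a real exponent $\gamma$ and a \emph{closing equation} in $(\rho,\zeta)$, according to one of the rows of the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
\mbox{case}&P(x)&\gamma&\mbox{closing equation}\\\hline
\mathrm{A}&1&1&\rho=\rho_0,\quad\mbox{where }\rho_0\in\C^*\\
\mathrm{B}&1&1&\sum_jm_j(2-\zeta_j-\zeta_j^{-1})=4c,\quad\mbox{where }c\neq M_S\mbox{ for all }S\\
\mathrm{C}&x-x^{-1}&1+\frac{\alpha}{2}&\rho=\sum_jm_j\zeta_j
\end{array}
\]
Given further unknowns $s=(s_{jk})_{j<k}$, we put
\[
f_{jk}=P(\zeta_j/\zeta_k)\cdot s_{jk}\quad\mbox{and}\quad f_{kj}=-f_{jk}\qquad\mbox{for }j<k,
\]
and we consider the equations
\begin{equation}\label{eq:system}
\rho\cdot\big(\zeta_j-\zeta_j^{-1}\big)=\sum_{k\neq j}m_kf_{jk},\qquad j=1,\ldots,n.
\end{equation}
We denote by $\Sigma$ the set of complex solutions $(\rho,\zeta,s)$ of \eqref{eq:system} and of the closing equation which satisfy
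\[
\rho\neq0,\qquad q_{jk}\neq0\quad\mbox{and}\quad |s_{jk}|=|q_{jk}|^{-\gamma}\quad\mbox{for all }j<k.
\]
The arguments of the $s_{jk}$ are left free. In this way $\Sigma$ includes all branches of the powers $q_{jk}^{-\gamma}$, and also their limits when $\gamma$ is irrational.
\end{notation}

\begin{remark}\label{rem:translation}
The real configurations give points of $\Sigma$ as follows.

For a solution of \eqref{eq:sphere} with $\lambda\neq0$ set $\zeta_j=e^{2\ii\theta_j}$. Then
\[
q_{jk}=4\sin^2(\theta_j-\theta_k),\qquad
\zeta_j-\zeta_j^{-1}=2\ii\sin2\theta_j,\qquad
2-\zeta_j-\zeta_j^{-1}=4\sin^2\theta_j .
\]
Hence \eqref{eq:sphere} becomes \eqref{eq:system} with $\rho=\ii\lambda/8$ and $s_{jk}=\epsilon_{jk}/q_{jk}$. Fixing $\lambda$ leads to case A, and fixing $I=c$ leads to case B.

A coorbital central configuration which is not centred has a unique rotation for which $\rho=\sum_jm_je^{\ii\theta_j}$ is real and positive. We call this rotation \emph{normalised}, and we set $\zeta_j=e^{\ii\theta_j}$. Then $q_{jk}=r_{jk}^2$ and $\sum_km_k\zeta_k^{-1}=\rho$, so that
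\[
2\ii\sum_km_k\sin(\theta_j-\theta_k)=\rho\cdot\big(\zeta_j-\zeta_j^{-1}\big).
\]
Hence \eqref{eq:coorbital} becomes \eqref{eq:system} with $s_{jk}=r_{jk}^{-\alpha-2}$, and we are in case C.
\end{remark}

\section{An A Priori Bound}\label{sec:bound}

In this section we bound $\rho$ and $\rho\zeta_j^{\pm1}$ on $\Sigma$. We write
\[
N_j=\max\big\{|\zeta_j|,|\zeta_j|^{-1}\big\}\geq 1 .
\]
The right hand side of \eqref{eq:system} may be arbitrarily large near a collision. The next lemma holds nevertheless on all of $\Sigma$.

\begin{lemma}[Cluster Lemma]\label{lem:cluster}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that all points of $\Sigma$ satisfy
\[
|\rho|\cdot\big|\zeta_l-\zeta_l^{-1}\big|\;\leq\;2\varepsilon\,|\rho|\,N_l+C_\varepsilon,
\qquad l=1,\ldots,n.
\]
\end{lemma}

\begin{proof}
We equip $\C^*$ with the metric $d(x,y)=\min\{|u|\;:\;e^u=x/y\}$ and consider
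\[
\varphi(x)=|P(x)|\cdot\big|2-x-x^{-1}\big|^{-\gamma}.
\]
This function is continuous on $\C^*\setminus\{1\}$ and satisfies $\varphi(x^{-1})=\varphi(x)$. It is bounded near $0$ and $\infty$ because $\gamma\geq1$. On $\Sigma$ we have $|f_{jk}|=\varphi(\zeta_j/\zeta_k)$ for all $j\neq k$. Choose $\eta>0$ with $e^{n\eta}-1\leq\varepsilon$. Then
\[
\Phi=\sup\{\varphi(x)\;:\;d(x,1)>\eta\}
\]
is finite.

Given a point of $\Sigma$, join $j$ and $k$ by an edge if $d(\zeta_j,\zeta_k)\leq\eta$, and let $S$ be the connected component of $l$ in the resulting graph. We multiply the $j$-th equation of \eqref{eq:system} by $m_j$ and sum over $j\in S$. Since $f_{kj}=-f_{jk}$, the terms with both indices in $S$ cancel. Therefore
\begin{equation}\label{eq:cluster:1}
\Big|\rho\sum_{j\in S}m_j\big(\zeta_j-\zeta_j^{-1}\big)\Big|
=\Big|\sum_{j\in S}\sum_{k\notin S}m_jm_kf_{jk}\Big|\leq M_S\cdot M\cdot\Phi .
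\end{equation}
For $j\in S$ we have $\zeta_j=\zeta_le^{u}$ with $|u|\leq n\eta$, and thus $|e^{\pm u}-1|\leq\varepsilon$. This gives
\begin{equation}\label{eq:cluster:2}
\big|(\zeta_j-\zeta_j^{-1})-(\zeta_l-\zeta_l^{-1})\big|\leq2\varepsilon N_l .
\end{equation}
As the masses are positive, \eqref{eq:cluster:1} and \eqref{eq:cluster:2} imply
\[
M_S\,|\rho|\cdot\big|\zeta_l-\zeta_l^{-1}\big|\leq M_S\cdot2\varepsilon\,|\rho|\,N_l+M_S\cdot M\cdot\Phi .
\]
Dividing by $M_S$ we obtain the claim with $C_\varepsilon=M\Phi$.
\end{proof}

\begin{proposition}\label{prop:bound}
In each of the cases A, B and C there is a constant $R$ such that all points of $\Sigma$ satisfy
\[
|\rho|\leq|\rho|\,N_j\leq R,\qquad j=1,\ldots,n.
\]
\end{proposition}

\begin{proof}
We have $|\zeta_j-\zeta_j^{-1}|\geq N_j-1$. Lemma \ref{lem:cluster} with $\varepsilon=\frac14$ and $C=C_{1/4}$ thus yields
\begin{equation}\label{eq:bound:1}
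|\rho|\,N_j\leq2|\rho|+2C .
\end{equation}
It is therefore enough to bound $|\rho|$, and for this we may assume $|\rho|\geq1$. Then \eqref{eq:bound:1} shows that
\begin{equation}\label{eq:bound:2}
N_j\leq2+2C .
\end{equation}

In case A the value of $\rho$ is fixed. In case C the closing equation and \eqref{eq:bound:2} give $|\rho|\leq M(2+2C)$.

In case B suppose that $|\rho|\to\infty$ along a sequence in $\Sigma$. By \eqref{eq:bound:2} we may pass to a subsequence along which $\zeta$ converges to some $\zeta^*\in(\C^*)^n$. Dividing the inequality of Lemma \ref{lem:cluster} by $|\rho|$ and taking the limit we find
\[
\big|\zeta_j^*-(\zeta_j^*)^{-1}\big|\leq2\varepsilon(2+2C)\qquad\mbox{for every }\varepsilon>0 .
\]
Hence $\zeta_j^*=\pm1$ for all $j$. The closing equation now gives $c=M_S$ for $S=\{j:\zeta_j^*=-1\}$, which was excluded.
\end{proof}

\section{Isolation of the Complex Solutions}\label{sec:isolated}

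We use two standard facts on complex analytic sets (see e.g.\ \cite{Fis76}).
\begin{itemize}
\item If $\pi:Z\to Y$ is a holomorphic map of complex spaces, then the function $z\mapsto\dim_z\pi^{-1}(\pi(z))$ is upper semicontinuous.
\item If $z$ is a non-isolated point of an analytic set $Z$, then there is a non-constant holomorphic map from the unit disc to $Z$ which sends $0$ to $z$.
\end{itemize}

\begin{definition}\label{def:movable}
Let $B$ be an open ball in the space of the $(\rho,\zeta)$ on which $\rho$, the $\zeta_j$ and the $q_{jk}$ have no zero. Choose holomorphic branches $h_{jk}$ of $q_{jk}^{-\gamma}$ on $B$. For a tuple $\kappa=(\kappa_{jk})_{j<k}$ of complex numbers let
\[
Z_\kappa\subseteq B
\]
be the analytic set defined by the closing equation and by \eqref{eq:system} with $s_{jk}=\kappa_{jk}h_{jk}$. Since $\gamma$ is real, $|h_{jk}|=|q_{jk}|^{-\gamma}$. The points of $\Sigma$ over $B$ therefore correspond homeomorphically to the pairs $(x,\kappa)$ with $x\in Z_\kappa$ and $|\kappa_{jk}|=1$ for all $j<k$.

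We call such a point \emph{movable} if $x$ is not isolated in $Z_\kappa$. Two branches of $q_{jk}^{-\gamma}$ differ by a constant factor, so this notion depends neither on $B$ nor on the $h_{jk}$. We denote the set of movable points by $\Sigma'$.
\end{definition}

\begin{lemma}\label{lem:closed}
The set $\Sigma'$ is closed in $\Sigma$.
\end{lemma}

\begin{proof}
The statement is local, so we may work over a ball $B$ as in Definition \ref{def:movable}. The pairs $(x,\kappa)$ with $x\in Z_\kappa$ form an analytic subset of $B\times\C^{\binom n2}$. A point of $\Sigma$ is movable if and only if the fibre of the projection $(x,\kappa)\mapsto\kappa$ has positive dimension there. By semicontinuity this is a closed condition.
\end{proof}

We will apply the maximum principle to the positive function
\[
F=|\rho|\cdot\prod_{j<k}\big|\rho^2q_{jk}\big|\cdot\exp\Big(|\rho|^2+\sum_j|\rho\zeta_j|^2\Big).
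\]
It tends to zero at collisions, which is why these need no further study.

\begin{lemma}\label{lem:compact}
For every $\delta>0$ the set $\Sigma_\delta=\{p\in\Sigma\;:\;F(p)\geq\delta\}$ is compact.
\end{lemma}

\begin{proof}
Let $R$ be as in Proposition \ref{prop:bound}. On $\Sigma$ we have $|\rho|\leq R$, $|\rho\zeta_j|\leq R$ and
\[
\big|\rho^2q_{jk}\big|\leq2|\rho|^2+|\rho\zeta_j|\cdot|\rho\zeta_k^{-1}|+|\rho\zeta_k|\cdot|\rho\zeta_j^{-1}|\leq4R^2 .
\]
Thus every factor of $F$ is bounded above on $\Sigma$. Consequently $|\rho|$ and the $|\rho^2q_{jk}|$ have positive lower bounds on $\Sigma_\delta$. It follows that $N_j\leq R/|\rho|$ is bounded there, and that the $|q_{jk}|$ and the $|s_{jk}|$ lie between positive constants. So every sequence in $\Sigma_\delta$ has a convergent subsequence, at whose limit none of $\rho$, $\zeta_j$ and $q_{jk}$ vanishes. By continuity this limit lies in $\Sigma_\delta$.
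\end{proof}

\begin{theorem}\label{thm:isolated}
In each of the cases A, B and C no point of $\Sigma$ is movable.
\end{theorem}

\begin{proof}
Suppose that $\Sigma'\neq\emptyset$. By Lemmas \ref{lem:closed} and \ref{lem:compact} the restriction of $F$ to $\Sigma'$ attains its maximum, say at the point given by $(x_0,\kappa)$. Since $x_0$ is not isolated in $Z_\kappa$, there is a non-constant holomorphic map
\[
\tau\longmapsto x(\tau)=\big(\rho(\tau),\zeta(\tau)\big)\in Z_\kappa
\]
on the unit disc with $x(0)=x_0$. This map is not constant on any open set. Hence none of the points $x(\tau)$ is isolated in $Z_\kappa$, and all the pairs $(x(\tau),\kappa)$ belong to $\Sigma'$.

The function $\log F(x(\tau))$ therefore has a maximum at $\tau=0$. As $\rho$ and the $q_{jk}$ have no zeros, the logarithms of their absolute values are harmonic in $\tau$, and we get
\[
\Delta\log F\big(x(\tau)\big)=4\,|\rho'(\tau)|^2+4\sum_j\big|(\rho\zeta_j)'(\tau)\big|^2\geq0 .
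\]
A subharmonic function with an interior maximum is constant, so this Laplacian vanishes identically. Then $\rho$ and all $\rho\zeta_j$ are constant. Since $\rho\neq0$, the map $x$ is constant, which is a contradiction.
\end{proof}

\section{Passage to the Real Configurations}\label{sec:real}

By Wilkie's theorem \cite{Wil96} the real field with the exponential function is o-minimal. In particular, a subset of $\R^N$ which is definable in it has finitely many connected components, and it is finite if it is discrete. For Theorem \ref{thm:sphere}, and for rational $\alpha$, we only need the corresponding fact for semialgebraic sets.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $X$ be the set of solutions $(\theta,\lambda)$ of \eqref{eq:sphere} with $\lambda\neq0$, where in (a) we fix $\lambda$ and in (b) we require $I=c$. It is semialgebraic in the coordinates $\cos\theta_j$, $\sin\theta_j$ and $\lambda$. Remark \ref{rem:translation} maps it into the set $\Sigma$ of case A or case B, respectively.

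Near a given point of $X$ the signs $\epsilon_{jk}$ are constant, and the map $(\theta,\lambda)\mapsto(\rho,\zeta)$ is continuous and injective. It sends a neighbourhood of this point in $X$ into a single set $Z_\kappa$, namely the one with $h_{jk}=q_{jk}^{-1}$ and $\kappa_{jk}=\epsilon_{jk}$. By Theorem \ref{thm:isolated} the point is isolated in $X$. Hence $X$ is discrete, and thus finite.
\end{proof}

In the coorbital problem the centred configurations correspond to $\rho=0$ and are not covered by Theorem \ref{thm:isolated}. For them Moulton's convexity argument applies.

\begin{lemma}\label{lem:centred}
For each cyclic order of the satellites there is at most one centred coorbital central configuration up to rotation.
\end{lemma}

\begin{proof}
After renumbering and rotating we may assume that
\[
0=\theta_1<\theta_2<\ldots<\theta_n<2\pi .
\]
These inequalities define a convex open set $D\subset\R^{n-1}$. A centred configuration satisfies $\sum_km_k\sin(\theta_j-\theta_k)=0$ for all $j$. If it solves \eqref{eq:coorbital}, it is therefore a critical point of
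\[
V_0=\sum_{j<k}m_jm_k\,w(\theta_k-\theta_j),\qquad\mbox{where }w(x)=W\big(2\sin\tfrac x2\big).
\]
The function $g(x)=-\log\big(2\sin\frac x2\big)$ has second derivative $\frac14\sin^{-2}\frac x2>0$ on $(0,2\pi)$. We have $w=g$ for $\alpha=0$ and $w=e^{\alpha g}/\alpha$ for $\alpha>0$, so $w$ is strictly convex. Hence all summands of $V_0$ are convex on $D$, and the sum of those with $j=1$ is strictly convex. Thus $V_0$ has at most one critical point in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coorbital}]
By Lemma \ref{lem:centred} it suffices to show that the set $X$ of normalised solutions of \eqref{eq:coorbital} is finite. In the coordinates $\cos\theta_j$ and $\sin\theta_j$ this set is definable in the real exponential field. Remark \ref{rem:translation} maps it continuously and injectively into the set $\Sigma$ of case C.

Near a given point of $X$ the $q_{jk}$ have positive real part, and we let $h_{jk}$ be the principal branch of $q_{jk}^{-\gamma}$. All nearby points of $X$ then lie in the set $Z_\kappa$ with $\kappa_{jk}=1$. By Theorem \ref{thm:isolated} the set $X$ is discrete, and thus finite.
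\end{proof}

\section{Special Configurations on the Sphere}\label{sec:special}

For $\lambda=0$ the equations \eqref{eq:sphere} are invariant under rotations of the circle, and the Cluster Lemma gives no information. Here we do exclude complex collisions, at the price of a condition on the masses. The idea of giving the masses distinct valuations is taken from \cite{JL23}. This section is independent of Sections \ref{sec:bound} to \ref{sec:real}.

\begin{lemma}\label{lem:nocluster}
There is a non-zero polynomial $G\in\Q[m_1,\ldots,m_n]$ with the following property. If $G(m)\neq0$, then for no $S\subseteq\{1,\ldots,n\}$ with $\#S\geq2$ and no signs $\epsilon_{jk}=-\epsilon_{kj}\in\{\pm1\}$ does the system
\begin{equation}\label{eq:line}
\sum_{k\in S\setminus\{j\}}\frac{\epsilon_{jk}\,m_k}{(x_j-x_k)^2}=0,\qquad j\in S,
\end{equation}
have a solution in pairwise distinct complex numbers $x_j$.
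\end{lemma}

\begin{proof}
There are finitely many choices of $S$ and of the signs, so we may fix one. By Chevalley's theorem the $m\in\C^n$ for which \eqref{eq:line} is solvable form a constructible set defined over $\Q$. It thus suffices to show that there is no solution $x$ when the $m_j$ are algebraically independent over $\Q$.

Suppose there is one. Take the monomial valuation on $\Q(m)$ which is trivial on $\Q$ and satisfies $\val(m_j)=2^j$, and extend it to $\Q(m,x)$. Set
\[
u_{jk}=u_{kj}=\frac{\epsilon_{jk}\,m_jm_k}{x_j-x_k},
\]
and let $\nu$ be the least value of the $u_{jk}$. Among the pairs with $\val(u_{jk})=\nu$ choose a pair $\{a,b\}$ for which $\delta=\val(x_a-x_b)$ is maximal, and let
\[
T=\{j\in S\;:\;\val(x_j-x_a)\geq\delta\}.
\]
Multiplying the $j$-th equation of \eqref{eq:line} by $m_j(x_j-x_a)$ and summing over $j\in T$ we get
\[
\sum_{\substack{j,k\in T\\ j<k}}u_{jk}+\sum_{j\in T}\;\sum_{k\in S\setminus T}u_{jk}\cdot\frac{x_j-x_a}{x_j-x_k}=0 .
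\]
In the second sum $\val(x_j-x_k)<\delta\leq\val(x_j-x_a)$, so all its terms have value greater than $\nu$. The first sum contains $u_{ab}$. It must therefore contain another term $u_{jk}$ of value $\nu$. Since $j,k\in T$ we have $\val(x_j-x_k)\geq\delta$, and equality holds by the choice of $\delta$. This implies $2^j+2^k=2^a+2^b$, which is impossible for different pairs.
\end{proof}

\begin{proposition}\label{prop:special}
If $G(m)\neq0$, then there are only finitely many special geodesic central configurations up to rotation of the circle.
\end{proposition}

\begin{proof}
Suppose the contrary. We normalise $\theta_1=0$ and set $\zeta_j=e^{2\ii\theta_j}$. For some choice of signs the equations
\begin{equation}\label{eq:special}
\zeta_1=1,\qquad\sum_{k\neq j}\frac{\epsilon_{jk}\,m_k}{q_{jk}}=0\quad(j=1,\ldots,n)
\end{equation}
then have infinitely many solutions with distinct non-zero coordinates. The variety of these solutions contains an irreducible curve. Some $\zeta_l$ is non-constant on it, and so takes the value $1$ at a point of its smooth projective model. Expanding in a local parameter $t$ at this point, we obtain a solution of \eqref{eq:special} in pairwise distinct non-zero Laurent series for which
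\[
\delta=\max_{j\neq k}\;\val\big(\zeta_j/\zeta_k-1\big)>0,
\]
where now $\val$ is the order in $t$.

Let the maximum be attained at the pair $(b,a)$, and let $S$ be the set of all $j$ with $\val(\zeta_j/\zeta_a-1)\geq\delta$. It contains $a$ and $b$. For $j\in S$ write $\zeta_j/\zeta_a=1+x_jt^\delta+\ldots$. The numbers $x_j$ are pairwise distinct by the maximality of $\delta$, and
\[
q_{jk}^{-1}=-(x_j-x_k)^{-2}\,t^{-2\delta}+\ldots\qquad\mbox{for }j\neq k\mbox{ in }S .
\]
Now let $j\in S$ and $k\notin S$, and set $y=\zeta_j/\zeta_k$. If $\val(y)\neq0$, then $\val(q_{jk}^{-1})=|\val(y)|>0$. Otherwise $\val(q_{jk}^{-1})=-2\val(y-1)>-2\delta$. The coefficients of $t^{-2\delta}$ in the equations \eqref{eq:special} with $j\in S$ thus form the system \eqref{eq:line}, in contradiction to Lemma \ref{lem:nocluster}.
\end{proof}

\section{Counting the Configurations}\label{sec:counting}

Theorem \ref{thm:isolated} says that the real solutions with $\rho\neq0$ are isolated even among the complex ones. We may therefore apply B\'ezout's theorem in the following form: $n$ polynomials of degree at most $e$ have at most $e^n$ isolated common zeros in $\C^n$ (see \cite{Ful98}, Section 12.3).

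\begin{corollary}\label{cor:count}
Let $m_1,\ldots,m_n$ be any positive masses.
\begin{enumerate}
\item[(a)] For $\lambda\neq0$ there are at most $n!\,(4n)^n$ geodesic central configurations with multiplier $\lambda$.
\item[(b)] For $\alpha=1$ the number of coorbital central configurations up to rotation is at least $(n-1)!$ and at most $(n-1)!\cdot\big((4n+2)^n+1\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) write $\theta_j=\vartheta_j+\sigma_j\pi$ with $\vartheta_j\in[0,\pi)$ and $\sigma_j\in\{0,1\}$. There are $2^n\,n!$ possibilities for $\sigma$ and the order of the $\vartheta_j$. Once they are fixed, so are the signs $\epsilon_{jk}$, and $\zeta$ determines $\theta$. Multiplying the $j$-th equation of \eqref{eq:system} by $\zeta_j\prod_{k\neq j}(\zeta_j-\zeta_k)^2$ we get $n$ polynomial equations of degree $2n$ in $\zeta$. The factor does not vanish at a configuration, so each configuration is an isolated zero by Theorem \ref{thm:isolated}. Their total number is thus at most $2^n\,n!\,(2n)^n$.

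For (b) fix one of the $(n-1)!$ cyclic orders. The function $V$ tends to infinity at the boundary of the set $D$ from the proof of Lemma \ref{lem:centred}. It therefore has a minimum in $D$, which gives the lower bound.

For the upper bound renumber the satellites and choose real angles such that $\theta_1<\ldots<\theta_n<\theta_1+2\pi$. With $y_j=e^{\ii\theta_j/2}$ we have $\zeta_j=y_j^2$ and, for $j<k$,
\[
r_{jk}=-\ii\,\frac{y_k^2-y_j^2}{y_jy_k}\qquad\mbox{and}\qquad
f_{jk}=\ii\,\frac{y_jy_k\,(y_j^2+y_k^2)}{(y_j^2-y_k^2)^2}.
\]
Substitute $\rho=\sum_km_ky_k^2$ in \eqref{eq:system} and multiply the $j$-th equation by $y_j^2\prod_{k\neq j}(y_j^2-y_k^2)^2$. This yields $n$ polynomial equations of degree $4n+2$ in $y$. The map $y\mapsto\zeta$ is locally biholomorphic, so by Theorem \ref{thm:isolated} every normalised configuration gives an isolated zero. Different configurations give different zeros. Hence there are at most $(4n+2)^n$ of them in the given order, and by Lemma \ref{lem:centred} there is at most one further, centred configuration.
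\end{proof}

\begin{thebibliography}{BHW12}

\bibitem[AF09]{AF09} A.~Albouy and Y.~Fu, \emph{Relative equilibria of four identical satellites}, Proc. R. Soc. A \textbf{465} (2009), 2633--2645.

\bibitem[AK12]{AK12} A.~Albouy and V.~Kaloshin, \emph{Finiteness of central configurations of five bodies in the plane}, Ann. of Math. \textbf{176} (2012), 535--588.

\bibitem[BH16]{BH16} A.~Barry and A.~Hoyer-Leitzel, \emph{Existence, stability, and symmetry of relative equilibria with a dominant vortex}, arXiv:1508.07520.

\bibitem[BHW12]{BHW12} A.~M. Barry, G.~R. Hall and C.~E. Wayne, \emph{Relative equilibria of the $(1+N)$-vortex problem}, arXiv:1012.1002.

\bibitem[CCL11]{CCL11} M.~Corbera, J.~M. Cors and J.~Llibre, \emph{On the central configurations of the planar $1+3$ body problem}, Celestial Mech. Dynam. Astronom. \textbf{109} (2011), 27--43.

\bibitem[CLN94]{CLN94} J.~Casasayas, J.~Llibre and A.~Nunes, \emph{Central configurations of the planar $1+n$ body problem}, Celestial Mech. Dynam. Astronom. \textbf{60} (1994), 273--288.

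\bibitem[CT26]{CT26} Z.~Chen and Z.~Tong, \emph{Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem}, arXiv:2610.16107.

\bibitem[DSZ18]{DSZ18} F.~Diacu, C.~Stoica and S.~Zhu, \emph{Central configurations of the curved $N$-body problem}, J. Nonlinear Sci. \textbf{28} (2018), 1999--2046.

\bibitem[DX26]{DX26} Y.~Deng and J.~Xu, \emph{The symmetry and linear stability of convex $1+5$ coorbital central configurations with homogeneous potential}, arXiv:2608.19958.

\bibitem[Fis76]{Fis76} G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538, Springer, 1976.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gen26]{Gen26} \emph{Generic finiteness of planar central configurations in the Newtonian $N$-body problem}, arXiv:2612.21783.

\bibitem[Hal88]{Hal88} G.~R. Hall, \emph{Central configurations in the planar $1+n$ body problem}, preprint, Boston University, 1988.

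\bibitem[HM06]{HM06} M.~Hampton and R.~Moeckel, \emph{Finiteness of relative equilibria of the four-body problem}, Invent. Math. \textbf{163} (2006), 289--312.

\bibitem[HM26]{HM26} X.~Huangfu and Z.~Meng, \emph{Reflection symmetry in the equal-mass $1+N$ coorbital problem for $5\leq N\leq8$}, arXiv:2610.31036.

\bibitem[JL23]{JL23} A.~Jensen and A.~Leykin, \emph{Smale's 6th problem for generic masses}, arXiv:2301.02305.

\bibitem[LL26]{LL26} K.~Liu and Y.~Liu, \emph{Finiteness of planar central configurations of five bodies with positive masses}, arXiv:2610.28168.

\bibitem[Max59]{Max59} J.~C. Maxwell, \emph{On the stability of the motion of Saturn's rings}, Macmillan, 1859.

\bibitem[Moe94]{Moe94} R.~Moeckel, \emph{Linear stability of relative equilibria with a dominant mass}, J. Dynam. Differential Equations \textbf{6} (1994), 37--51.

\bibitem[Mou10]{Mou10} F.~R. Moulton, \emph{The straight line solutions of the problem of $n$ bodies}, Ann. of Math. \textbf{12} (1910), 1--17.

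\bibitem[RS04]{RS04} S.~Renner and B.~Sicardy, \emph{Stationary configurations for co-orbital satellites with small arbitrary masses}, Celestial Mech. Dynam. Astronom. \textbf{88} (2004), 397--414.

\bibitem[Six26]{Six26} \emph{Finiteness of central configurations of six bodies in the plane for all positive masses}, arXiv:2612.44272.

\bibitem[Sma98]{Sma98} S.~Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.

\bibitem[Tom26]{Tom26} T.~S. Tomar, \emph{Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean}, arXiv:2610.13100.

\bibitem[Wil96]{Wil96} A.~J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\bibitem[Xia26]{Xia26} K.~Xiao, \emph{Uniqueness of convex central configurations in the planar $(1+4)$-body problem}, arXiv:2610.04563.

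\end{thebibliography}

\end{document}
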